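\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The corona theorem for functions of bounded type on $L^1$]{The corona theorem for holomorphic functions of bounded type on $L^1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the corona theorem for the entire functions of bounded type on $L^1(\mu)$, and for the uniformly continuous holomorphic functions on its unit ball. This answers a question of Carando, Galicer, Muro and Sevilla-Peris. It follows that every continuous character of these algebras is the evaluation at a point of an ultrapower. We also obtain interior bounds for the Bezout equation on the ball of $\ell_1^N$ that do not depend on $N$.
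\end{abstract}

\keywords{corona theorem, holomorphic functions of bounded type, Fr\'echet algebras, spectrum, weak regularity lemma}

\maketitle

\section*{Introduction}

Aron, Cole and Gamelin \cite{ACG91} began the systematic study of the spectrum $M_b(E)$ of the algebra $H_b(E)$ of entire functions of bounded type on a Banach space $E$. When $E$ is symmetrically regular, the spectrum is a Riemann domain over the bidual \cite{AGGM96}. Muro \cite{Mur12} extended this structure, and the description of envelopes of holomorphy that comes with it, to a large class of holomorphy types. These results explain how a character can be moved inside the spectrum, but they do not say what the characters are. One way to produce characters is to take limits of evaluations along bounded nets of $E$, and the \emph{corona problem} asks whether there are any others. If there are none, a Nullstellensatz follows: finitely many functions that are jointly bounded away from zero on each bounded set generate the unit ideal. The same problem arises for the algebra $A_u(B_E)$ of uniformly continuous holomorphic functions on the unit ball.

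The corona theorem holds for a trivial reason when the polynomials of finite type are dense in $H_b(E)$, as for $E=c_0$, because then $M_b(E)=E''$. For general $E$, every character is a limit of evaluations on the polynomials \cite[Corollary 4.7]{ACG91}. The net obtained there may be unbounded, so nothing follows for entire functions. Carando, Galicer, Muro and Sevilla-Peris \cite[Section 2]{CGMS18} ask whether the corona theorem holds on any space whose spectrum is larger than the bidual, even in the weaker form that $E$ be dense in $M_b(E)$. Much of the work in this direction concerns the cluster value problem, in which all the functions but one are affine \cite{ACGLM12,JO14,ACLM16,CGMS18}, or subalgebras such as the symmetric functions on $\ell_1$ \cite{CGZ24}. For the larger algebra $H^\infty$ there are obstacles already in finite dimensions. Carleson's theorem \cite{Car62} settles the disc, but counterexamples on Euclidean balls and polydiscs have recently been announced \cite{PWY26}.

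We answer the question affirmatively. Theorem \ref{main} shows that the corona theorem holds for $H_b(E)$, $H_b(B_E)$ and $A_u(B_E)$ whenever $E=L^1(\mu)$, and for $H_b(E)$ whenever $E$ is an $\mathcal L_1$-space. On $L^1(\mu)$, a character of radius $R$ is a limit of evaluations at points of norm at most $R$. Hence the whole spectrum consists of evaluations at points of a single ultrapower (Corollary \ref{ultra}). The proof is uniform with respect to parameters, and so it also gives dimension-free bounds for the Bezout equation (Corollary \ref{dimfree}).

The basic case is $E=\ell_1$. This space has a special place in the subject, since Ryan's monomial expansions \cite{Rya87} make $H_b(\ell_1)$ operate on every commutative Fr\'echet algebra, see \cite[Section 3]{Mur12}. The closest earlier work we know is Lempert's solution of the $\bar\partial$-equation for $(0,1)$-forms on the ball of $\ell_1$ \cite{Lem99}. Estimates of that kind are what the classical Koszul complex argument needs for two functions. For three or more it calls for forms of higher degree, for which we know of no such estimates.

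Our proof does not use $\bar\partial$. A unit vector $y\in\ell_1$ defines a probability distribution $(|y_i|)_i$, and the modulus of a monomial $y^S=y_{i_1}\cdots y_{i_s}$ is the probability of drawing the sample $S$. From the sample alone we construct an approximate solution of the Bezout equation which, with high probability, is accurate at $y$. We then multiply each monomial of a polynomial by the error of the corresponding solution. This does not change the polynomial modulo the ideal, but it reduces its size. As a result, a character that annihilates the ideal would have radius smaller than its own radius.

In Section \ref{sec polydiscs} we approximate polynomials on polydiscs by polynomials of few linear forms, and deduce an asymptotic polarization inequality for powers. The approximation is a version of the weak regularity lemma of Frieze and Kannan \cite{FK99} (see also \cite{AFKK03}), and its proof uses Maurey's empirical method \cite{Pis81}. Section \ref{sec samples} constructs the approximate solutions. It borrows the sample compression argument of Littlestone and Warmuth, see \cite{FW95}. The theorem is proved for $\ell_1$ in Section \ref{sec ball}, and transferred to other spaces in Section \ref{sec spectrum}.

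Background on polynomials and holomorphic functions may be found in \cite{Din99,Muj86}.

\section{Preliminaries}

All Banach spaces are complex and all polynomials are continuous. We write $B_E$ for the open unit ball of $E$. On $\C^m$ we use the maximum norm, denoted by $|\cdot|$, and we put $w\cdot w'=\sum_jw_jw'_j$.

A subset of an open set $U\subset E$ is $U$-bounded if it is bounded and lies at positive distance from $E\setminus U$. The holomorphic functions on $U$ that are bounded on all such sets form the Fr\'echet algebra $H_b(U)$. Its spectrum $M_b(U)$ is the set of continuous characters, with the topology of pointwise convergence. We write $\varphi\prec A$ if $|\varphi(f)|\le\sup_A|f|$ for all $f$. Every $\varphi\in M_b(U)$ satisfies this for some $U$-bounded set $A$. The \textbf{radius} $R(\varphi)$ of $\varphi\in M_b(E)$ is the least $r\ge0$ such that $\varphi\prec r\overline B_E$. The algebra $A_u(B_E)$ is the uniform closure of the polynomials on $\overline B_E$.

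\begin{definition}\rm
The \textbf{corona theorem} holds for $A_u(B_E)$ if the evaluations at points of $B_E$ are dense in its spectrum. It holds for $H_b(U)$ if every $\varphi\in M_b(U)$ is a limit of evaluations along a net contained in a $U$-bounded set.
\end{definition}

\begin{remark}\label{bezout}\rm
Finitely many elements of a commutative unital Banach algebra generate a proper ideal only if some character annihilates all of them. By a theorem of Arens \cite{Are58}, the same is true, with a continuous character, in a commutative unital locally $m$-convex Fr\'echet algebra. Thus the corona theorem for $H_b(U)$ has the following consequence. If $f\in H_b(U)^m$ and $\inf_A|f|>0$ for each $U$-bounded set $A$, then $f\cdot g=1$ for some $g\in H_b(U)^m$. The same applies to $A_u(B_E)$, with $A=B_E$.
\end{remark}

\begin{example}\rm
Let $(e_i)$ be the unit vector basis of $\ell_1$ and $\U$ a free ultrafilter on $\N$. The character $\varphi(f)=\lim_{i,\U}\lim_{j,\U}f(e_i-e_j)$ vanishes on all linear forms, but it takes the value $2$ on $\sum_iy_i^2$. So $M_b(\ell_1)$ is larger than the bidual.
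\end{example}

We denote by $\B$ and $\B_T$ the \emph{closed} unit balls of $\ell_1$ and $\ell_1^T$. For $S=(i_1,\dots,i_n)\in\N^n$, let $y^S=y_{i_1}\cdots y_{i_n}$ and $e_S=(e_{i_1},\dots,e_{i_n})$. Note that $\sum_{S\in\N^n}|y^S|=\|y\|^n$. If $Q$ is an $n$-homogeneous polynomial on $\ell_1$ with symmetric $n$-linear form $Q^\vee$, then
\[
Q(y)=\sum_{S\in\N^n}Q^\vee(e_S)\,y^S,\qquad \|Q\|\le\|Q^\vee\|=\sup_S|Q^\vee(e_S)|\le e^n\|Q\|.
\]
For scalar homogeneous polynomials $Q_0$ and $Q_1$ we have
\begin{equation}\label{product}
(Q_0Q_1)^\vee(e_S)=\operatorname*{average}_{(S_0,S_1)}\ Q_0^\vee(e_{S_0})\,Q_1^\vee(e_{S_1}),
\end{equation}
where the average runs over all splittings of $S$ into two subtuples of the appropriate lengths. In particular, $\|(Q_0Q_1)^\vee\|\le\|Q_0^\vee\|\,\|Q_1^\vee\|$.

\begin{definition}\rm
For $d,m\ge1$, let $\F(d,m)$ be the set of polynomials $P=\sum_{n=0}^dP_n:\ell_1\to\C^m$ whose homogeneous components satisfy $|P_0|\le1$ and $\|P_n^\vee\|\le1$. Let $\F_T(d,m)$ be the analogous set of polynomials on $\ell_1^T$.
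\end{definition}

These bounds are preserved by composition with linear contractions, and $\F_T(d,m)$ is compact for the uniform norm on $\B_T$. On $\B$, each $P\in\F(d,m)$ is bounded by $d+1$ and is Lipschitz with constant $d^2$.

We will also use McDiarmid's inequality \cite{McD89}. Let $Z$ be a real function of at most $s$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $b$. Then
\begin{equation}\label{mcd}
\operatorname{Prob}\big(|Z-\E Z|>t\big)\le2\exp\Big(-\frac{2t^2}{sb^2}\Big)\qquad(t>0).
\end{equation}

\section{Polynomials on polydiscs of $\ell_1$}\label{sec polydiscs}

Let $\lambda$ be a finitely supported probability on $\N$, regarded as a vector of $\ell_1$. It defines the polydisc
\[
D(\lambda)=\{y\in\ell_1:\ |y_i|\le\lambda_i\text{ for all }i\}\subset\B.
\]
Given a partition $\A=(A_1,\dots,A_T)$ of $\N$, in which empty cells are allowed, we define linear contractions $L_\A:\ell_1\to\ell_1^T$ and $M_{\A,\lambda}:\ell_1^T\to\ell_1$ by
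\[
L_\A y=\Big(\sum_{i\in A_t}y_i\Big)_{t=1}^T,\qquad
M_{\A,\lambda}z=\sum_{t:\,\lambda(A_t)>0}z_t\,\frac{1_{A_t}\lambda}{\lambda(A_t)}.
\]
The points of $D(\lambda)$ are the vectors $f\lambda$ with $|f|\le1$. The operator $M_{\A,\lambda}L_\A$ replaces $f$ by its conditional expectation with respect to $\A$.

The next lemma shows that a polynomial hardly notices this operation, for a suitable partition with a bounded number of cells. It will be important that the partition is determined by boundedly many points of the support of $\lambda$.

\begin{lemma}\label{regularity}
Given $d,m$ and $\eps>0$, there are $k,T\in\N$ with the following property. To each $P\in\F(d,m)$ and each $J\subset\N$ with $\#J\le k$ one can assign a partition $\A(P,J)$ of $\N$ into $T$ cells, in such a way that for every finitely supported probability $\lambda$ there is $J\subset\operatorname{supp}\lambda$, $\#J\le k$, for which $\A=\A(P,J)$ satisfies
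\begin{equation}\label{regular}
|P(y)-P(M_{\A,\lambda}L_\A y)|\le\eps\qquad\text{for all }y\in D(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=\eps/d^2$, $q=\lceil16/\gamma^2\rceil$ and $k=qd\lceil4md/\gamma^2\rceil$. Divide the closed unit disc into $p$ pieces of diameter at most $\gamma/4$. By a \emph{kernel} of $P$ we mean one of the $md$ functions $K:\N^n\to\C$, $1\le n\le d$, obtained as a coordinate of $S\mapsto P_n^\vee(e_S)$.

For a finite set $J\subset\N$, we put $i$ and $i'$ in the same cell of $\A(P,J)$ if $K(i,\tau)$ and $K(i',\tau)$ lie in the same piece of the disc for every kernel $K$ and every $\tau\in J^{n-1}$. (For $n=1$, $\tau$ is the empty tuple.) If $\#J\le k$, there are at most $T=p^{mdk^d}$ cells. We fix an enumeration of them, adding empty cells if necessary. Enlarging $J$ refines the partition.

Fix $\lambda$. Let $\|\cdot\|_2$ be the norm of $L^2(\lambda)$, and let $\E_J$ be the conditional expectation with respect to $\A(P,J)$. The quantity
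\[
\mathcal E(J)=\sum_K\int\|\E_JK(\cdot,\tau)\|_2^2\,d\lambda^{\otimes(n-1)}(\tau)
\]
lies between $0$ and $md$. Suppose that \eqref{regular} fails for $J\subset\operatorname{supp}\lambda$. We will find $J'$ with $J\subset J'\subset\operatorname{supp}\lambda$, $\#J'\le\#J+qd$ and $\mathcal E(J')\ge\mathcal E(J)+\gamma^2/4$. Starting from the empty set, this can happen at most $4md/\gamma^2$ times, and the lemma follows.

Let $y=f\lambda\in D(\lambda)$ violate \eqref{regular}, and let $y'=(\E_Jf)\lambda$. We have
\[
P(y)-P(y')=\sum_{n=1}^d\sum_{r=0}^{n-1}P_n^\vee\big(y-y',\underbrace{y,\dots,y}_{r},\underbrace{y',\dots,y'}_{n-1-r}\big).
\]
There are at most $d^2$ terms, so some coordinate of one of them has modulus greater than $\gamma$. This coordinate equals $\int(f-\E_Jf)g\,d\lambda=\int f(g-\E_Jg)\,d\lambda$, where
\[
g=\int\omega(\tau)K(\cdot,\tau)\,d\lambda^{\otimes(n-1)}(\tau)
\]
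for some kernel $K$ and some function $\omega$ with $|\omega|\le1$. Hence $\|g-\E_Jg\|_2>\gamma$.

Choose $\tau_1,\dots,\tau_q$ independently with law $\lambda^{\otimes(n-1)}$, and put $g'=\frac1q\sum_a\omega(\tau_a)K(\cdot,\tau_a)$. The expected value of $\|g-g'\|_2^2$ is at most $1/q$, so some choice satisfies $\|g-g'\|_2\le\gamma/4$. Let $J'$ be the union of $J$ with the entries of these $\tau_a$. The oscillation of $g'$ on each cell of $\A(P,J')$ is at most $\gamma/4$. Therefore
\[
\|g-\E_{J'}g\|_2\le\|g-g'\|_2+\|g'-\E_{J'}g'\|_2\le\gamma/2,
\]
and so $\|(\E_{J'}-\E_J)g\|_2\ge\gamma/2$. By Pythagoras' theorem and the Cauchy--Schwarz inequality,
\[
\mathcal E(J')-\mathcal E(J)\ge\int\|(\E_{J'}-\E_J)K(\cdot,\tau)\|_2^2\,d\lambda^{\otimes(n-1)}(\tau)\ge\|(\E_{J'}-\E_J)g\|_2^2\ge\frac{\gamma^2}4.\qedhere
\]
\end{proof}

The polarization constants of $\ell_1$ grow exponentially with the degree, while those of a finite dimensional complex space do not \cite{DGR22}. We recall the proof for $\ell_1^T$.

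\begin{lemma}\label{finite polar}
If $Q$ is an $l$-homogeneous polynomial on $\ell_1^T$, then $\|Q^\vee\|\le(l+1)^T\|Q\|$.
\end{lemma}

\begin{proof}
We may assume $l\ge1$. Let $S\in\{1,\dots,T\}^l$, and let $\alpha_t$ be the number of times $t$ occurs in $S$. For multi-indices $\beta$ of order $l$, put $w_\beta=\frac{l!}{\beta!}(\alpha/l)^\beta$. The coefficient of $z^\alpha$ in $Q$ is $\frac{l!}{\alpha!}Q^\vee(e_S)$, so Cauchy's inequality on the polydisc of radii $\alpha_t/l$ gives $w_\alpha|Q^\vee(e_S)|\le\|Q\|$. There are at most $(l+1)^T$ numbers $w_\beta$, and their sum is $1$. The largest is $w_\alpha$, because $a^b/b!\le a^a/a!$ for all nonnegative integers $a,b$. Thus $w_\alpha\ge(l+1)^{-T}$.
\end{proof}

The powers of a fixed polynomial on $\ell_1$ behave as in the finite dimensional case.

\begin{proposition}\label{powers}
Given $d\ge1$ and $0<\eps\le1$, there is $N_0$ such that every scalar $d$-homogeneous polynomial $Q$ on $\ell_1$ with $\|Q^\vee\|\le1$ satisfies
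\[
\|(Q^N)^\vee\|\le(\|Q\|+\eps)^N\qquad\text{for all }N\ge N_0.
\]
\end{proposition}

\begin{proof}
Let $t=(\eps/2)^{1/d}$, and choose $\eta>0$ with $e^{d\eta/t}\le1+\eps/4$. Let $T$ be given by Lemma \ref{regularity} for degree $d$, $m=1$ and accuracy $\eta^d$.

Put $n=dN$. We must estimate $(Q^N)^\vee(e_S)$ for $S=(i_1,\dots,i_n)$. Composing $Q$ with the contraction $y\mapsto\sum_{a\le n}y_ae_{i_a}$, we may assume that $S=(1,\dots,n)$. Let $\lambda$ be the uniform probability on $\{1,\dots,n\}$, and let $\A$ be the partition that Lemma \ref{regularity} provides for $Q$ and $\lambda$. Write
\[
Q=Q_0+Q_1,\qquad Q_0=Q\circ M_{\A,\lambda}\circ L_\A .
\]
Lemma \ref{finite polar}, applied to the powers of $Q\circ M_{\A,\lambda}$, gives
\[
\|(Q_0^{N-j})^\vee\|\le(n+1)^T\|Q\|^{N-j}\qquad(0\le j\le N).
\]
On the other hand, $|Q_1|\le\eta^d$ on $D(\lambda)$. If $V$ is a subtuple of $S$ of length $dj$, its entries are distinct, and so the coefficient of $y^V$ in $Q_1^j$ is $(dj)!\,(Q_1^j)^\vee(e_V)$. By Cauchy's inequality on $D(\lambda)$,
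\[
|(Q_1^j)^\vee(e_V)|\le\frac{(\eta n)^{dj}}{(dj)!}\le t^{dj}e^{\eta n/t}\le\Big(\frac\eps2\Big)^j\Big(1+\frac\eps4\Big)^N.
\]
We expand $(Q_0+Q_1)^N$ and apply \eqref{product}. Since $\|Q\|\le1$, we obtain
\[
|(Q^N)^\vee(e_S)|\le(n+1)^T\Big(1+\frac\eps4\Big)^N\Big(\|Q\|+\frac\eps2\Big)^N\le(dN+1)^T\Big(\|Q\|+\frac{7\eps}8\Big)^N.
\]
Finally, $\|Q\|+7\eps/8\le(1-\eps/16)(\|Q\|+\eps)$. It suffices to choose $N_0$ so that $(dN+1)^T(1-\eps/16)^N\le1$ for all $N\ge N_0$.
\end{proof}

\section{Bezout identities from random samples}\label{sec samples}

This section is devoted to the following result. It provides one approximate solution of the Bezout equation for each monomial of a fixed degree.

\begin{proposition}\label{local}
Given $d,m$ and $\delta>0$, there are $s,D\in\N$ and $C>0$ with the following property. If $P\in\F(d,m)$ and $|P|\ge\delta$ on $\B$, then there are polynomials $G_S:\ell_1\to\C^m$, $S\in\N^s$, of degree at most $D$ and bounded by $C$ on $\B$, such that
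\begin{equation}\label{half}
\sum_{S\in\N^s}|y^S|\,|1-P(y)\cdot G_S(y)|\le\frac12\qquad\text{for all }y\in\B.
\end{equation}
\end{proposition}

We need two lemmas. In the first one, the essential point is that $T$ does not depend on $\beta$.

\begin{lemma}\label{sampling}
Given $d,m$ and $\eps>0$, there is $T$ such that for each $\beta>0$ there is $s$ with the following property. For each $P\in\F(d,m)$ there are linear contractions $L_S:\ell_1\to\ell_1^T$ and $M_S:\ell_1^T\to\ell_1$, $S\in\N^s$, such that
\[
\sum_{S:\ |P(y)-P(M_SL_Sy)|>\eps}|y^S|\le\beta\qquad\text{for all }y\in\B.
\]
\end{lemma}

\begin{proof}
Let $k$ and $T$ be given by Lemma \ref{regularity} for accuracy $\eps/4$. Let $\mathcal N$ be a finite $\eps/4$-net of $\F_T(d,m)$ for the uniform norm on $\B_T$. The number $s$ will be chosen below.

Fix $P$. For $S=(i_1,\dots,i_s)$, apply Lemma \ref{regularity} to the empirical measure $\lambda_S=\frac1s\sum_ae_{i_a}$. We get a set $J_S\subset\{i_1,\dots,i_s\}$ with at most $k$ elements. With $\A=\A(P,J_S)$, we define $L_S=L_\A$ and $M_S=M_{\A,\lambda_S}$. These operators depend only on $P$ and $S$.

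Now fix $y\in\B$, $y\ne0$. Let $i_1,\dots,i_s$ be independent random indices, each taking the value $i$ with probability $|y_i|/\|y\|$. The probability of a given $S$ is $|y^S|/\|y\|^s\ge|y^S|$. So it is enough to show that $|P(y)-P(M_SL_Sy)|\le\eps$ with probability at least $1-\beta$. Put
\[
\xi_a=\|y\|\,\frac{y_{i_a}}{|y_{i_a}|}\,e_{i_a},\qquad \widehat y=\frac1s\sum_{a=1}^s\xi_a .
\]
The vectors $\xi_a\in\B$ are independent and have mean $y$. Since $\widehat y\in D(\lambda_S)$, we always have
\begin{equation}\label{empirical}
|P(\widehat y)-P(M_SL_S\widehat y)|\le\eps/4.
\end{equation}

For $I\subset\{1,\dots,s\}$ with $\#I\le k$ and for $R\in\mathcal N$, consider the random polynomial
\[
H=H_{I,R}=P-R\circ L_{\A(P,\{i_a:\,a\in I\})}.
\]
We condition on $(i_a)_{a\in I}$. Then $H$ is a fixed element of $2\F(d,m)$. For $1\le n\le d$, the value $H_n(\widehat y)$ is the average of $H_n^\vee(\xi_{a_1},\dots,\xi_{a_n})$ over all $(a_1,\dots,a_n)\in\{1,\dots,s\}^n$. If the $a_j$ are distinct and lie outside $I$, this term has conditional mean $H_n(y)$. The remaining tuples are a fraction at most $d(d+k)/s$ of the total. Hence the conditional mean of $H(\widehat y)$ differs from $H(y)$ by at most $4d^2(d+k)/s$, which is less than $\eps/8$ for large $s$.

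Changing one index $i_a$ with $a\notin I$ moves $\widehat y$ by at most $2/s$, and therefore moves $H(\widehat y)$ by at most $4d^2/s$. We apply \eqref{mcd}, with $t=\eps/16$, to the real and imaginary parts of the coordinates of $H(\widehat y)$. After removing the conditioning, we obtain
\[
\operatorname{Prob}\big(|H_{I,R}(\widehat y)-H_{I,R}(y)|>\eps/4\big)\le4m\,e^{-cs},
\]
where $c>0$ depends only on $d$ and $\eps$. There are at most $(s+1)^k\,\#\mathcal N$ pairs $(I,R)$. Thus we can choose $s$, independently of $P$ and $y$, so that with probability at least $1-\beta$,
\begin{equation}\label{all pairs}
|H_{I,R}(\widehat y)-H_{I,R}(y)|\le\eps/4\qquad\text{for all }(I,R).
\end{equation}

Suppose that \eqref{all pairs} holds. Choose $I$ with $\#I\le k$ and $\{i_a:a\in I\}=J_S$, and choose $R\in\mathcal N$ within $\eps/4$ of $P\circ M_S$. Then $H_{I,R}=P-R\circ L_S$, and \eqref{empirical} gives $|H_{I,R}(\widehat y)|\le\eps/2$. Consequently,
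\[
|P(y)-P(M_SL_Sy)|\le|H_{I,R}(y)|+\frac\eps4\le|H_{I,R}(\widehat y)|+\frac\eps2\le\eps.\qedhere
\]
\end{proof}

The constants for the Bezout equation on $\B_T$ depend on $T$, and $T$ depends on the accuracy $\eps$. To avoid a circular choice, we solve the equation with the value of $P$ as an additional variable.

\begin{lemma}\label{finite bezout}
Given $d,m,T$ and $\delta>0$, there is a finite set $\mathcal G$ of polynomials $\C^T\times\C^m\to\C^m$ with the following property. If $R\in\F_T(d,m)$ and $|R|\ge\delta$ on $\B_T$, then some $g\in\mathcal G$ satisfies $|1-w\cdot g(z,w)|<1/4$ on
\[
K_R=\{(z,w):\ z\in\B_T,\ |w-R(z)|\le\delta/2\}.
\]
\end{lemma}

\begin{proof}
The set $K_R$ is the image of a compact convex set under the polynomial automorphism $(z,w)\mapsto(z,w+R(z))$. Hence it is polynomially convex, and it is the spectrum of the uniform closure of the polynomials on $K_R$. The functions $w_1,\dots,w_m$ have no common zero on $K_R$, so they generate the unit ideal of that algebra. Approximating a solution by polynomials, we get $g$ with $|1-w\cdot g|<1/4$ on $K_R$. The same $g$ works for every polynomial sufficiently close to $R$. Since the admissible polynomials $R$ form a compact set, finitely many $g$ suffice.
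\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Take $T$ from Lemma \ref{sampling} with $\eps=\delta/2$, and then $\mathcal G$ from Lemma \ref{finite bezout}. Let $C\ge1$ bound both $|g(z,w)|$ and $|1-w\cdot g(z,w)|$ for all $g\in\mathcal G$, $z\in\B_T$ and $|w|\le d+1$. Finally, take $s$ from Lemma \ref{sampling} with $\beta=1/(4C)$.

Given $P$, let $L_S$ and $M_S$ be as in Lemma \ref{sampling}. Since $M_S(\B_T)\subset\B$, the polynomial $R_S=P\circ M_S$ satisfies $|R_S|\ge\delta$ on $\B_T$. Let $g_S\in\mathcal G$ correspond to $R_S$, and define
\[
G_S(y)=g_S\big(L_Sy,P(y)\big).
\]
These polynomials are bounded by $C$ on $\B$, and their degrees are bounded in terms of $d,m,\delta$.

Let $y\in\B$. If $|P(y)-P(M_SL_Sy)|\le\delta/2$, then $(L_Sy,P(y))\in K_{R_S}$, and so $|1-P(y)\cdot G_S(y)|<1/4$. For the other $S$ we use the bound $C$. The sum in \eqref{half} is therefore at most $\frac14+C\beta=\frac12$.
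\end{proof}

\section{The corona theorem on the ball of $\ell_1$}\label{sec ball}

We work with families of polynomials, since this costs nothing and gives uniform estimates. Let $\Theta$ be a nonempty set. We denote by $\Pol(\Theta)$ the algebra of families $F=(F_\theta)_{\theta\in\Theta}$ of scalar polynomials on $\ell_1$ that have uniformly bounded degree and are uniformly bounded on $\B$. For $r\ge0$ put
\[
\|F\|_r=\s{\theta\in\Theta}\ \sup_{y\in r\B}|F_\theta(y)|.
\]
The homogeneous components of $F\in\Pol(\Theta)$ again belong to $\Pol(\Theta)$. For homogeneous $F$ we write $\|F^\vee\|=\sup_\theta\|F_\theta^\vee\|$, which is finite. Let $A(\Theta)$ be the completion of $\Pol(\Theta)$ for $\|\cdot\|_1$. It is a commutative unital Banach algebra of functions on $\Theta\times\B$. When $\Theta$ is a single point, it is $A_u(B_{\ell_1})$.

\begin{theorem}\label{corona l1}
The evaluations at points of $\Theta\times\B$ are dense in the spectrum of $A(\Theta)$. Consequently, if $f\in A(\Theta)^m$ and $\inf_{\Theta\times\B}|f|>0$, then $f\cdot g=1$ for some $g\in A(\Theta)^m$.
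\end{theorem}

We first show that the radius of a character can be computed from the multilinear forms.

\begin{lemma}\label{radius}
For a character $\varphi$ of $A(\Theta)$, let
\[
\rho(\varphi)=\sup\big\{|\varphi(F)|^{1/n}:\ n\ge1,\ F\in\Pol(\Theta)\text{ is $n$-homogeneous},\ \|F^\vee\|\le1\big\}.
\]
Then $\rho(\varphi)\le1$, and $|\varphi(F)|\le\|F\|_{\rho(\varphi)}$ for every $F\in\Pol(\Theta)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\varphi)$. For homogeneous $F$ we have $|\varphi(F)|\le\|F\|_1\le\|F^\vee\|$, so $\rho\le1$. Let $Q\in\Pol(\Theta)$ be $d$-homogeneous, with $d\ge1$ and $\|Q^\vee\|\le1$, and let $0<\eps\le1$. The number $N_0$ in Proposition \ref{powers} does not depend on the polynomial. Hence, for large $N$,
\[
|\varphi(Q)|^N=|\varphi(Q^N)|\le\rho^{dN}\|(Q^N)^\vee\|\le\rho^{dN}(\|Q\|_1+\eps)^N.
\]
It follows that $|\varphi(Q)|\le\rho^d\|Q\|_1=\|Q\|_\rho$. By scaling, this holds for all homogeneous $Q$ of positive degree, and it is clear in degree zero.

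If $F$ has degree at most $d$, Cauchy's inequalities now give $|\varphi(F)|\le(d+1)\|F\|_\rho$. Applied to $F^N$, this becomes $|\varphi(F)|\le(dN+1)^{1/N}\|F\|_\rho$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corona l1}]
Suppose that a character $\varphi$ is not in the closure of the evaluations. Since $\Pol(\Theta)$ is dense, it generates the topology of the spectrum. So there are $P\in\Pol(\Theta)^m$ and $\delta>0$ such that
\begin{equation}\label{data}
\varphi(P)=0\qquad\text{and}\qquad|P|\ge\delta\ \text{ on }\Theta\times\B,
\end{equation}
where $\varphi$ is applied coordinatewise. Multiplying $P$ and $\delta$ by a small constant, we may assume that all the $P_\theta$ belong to the same class $\F(d,m)$.

Let $\rho=\rho(\varphi)$. The vectors $P_\theta(0)$ are bounded away from zero, so there is a bounded family $G$ of constant vectors with $P_\theta(0)\cdot G_\theta=1$. If $\rho=0$, Lemma \ref{radius} would give $1=\varphi(1-P\cdot G)=0$. Hence $\rho>0$. By the same lemma, $F\mapsto\varphi(F(\cdot/\rho))$ extends to a character $\varphi'$ of $A(\Theta)$, and clearly $\rho(\varphi')=1$. The pair $\varphi'$, $P(\rho\,\cdot)$ still satisfies \eqref{data}, and $P_\theta(\rho\,\cdot)\in\F(d,m)$. We may therefore assume that
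\[
\rho(\varphi)=1.
\]

Apply Proposition \ref{local} to each $P_\theta$. Since $s$, $D$ and $C$ do not depend on $\theta$, we obtain families $G_S\in\Pol(\Theta)^m$, $S\in\N^s$. Put $W_S=1-P\cdot G_S$. We omit $\theta$ from the notation.

Let $n\ge1$, and let $F\in\Pol(\Theta)$ be $sn$-homogeneous with $\|F^\vee\|\le1$. We split each element of $\N^{sn}$ into $n$ blocks of length $s$, so that
\[
F(y)=\sum_{S_1,\dots,S_n\in\N^s}F^\vee(e_{S_1},\dots,e_{S_n})\prod_{a=1}^ny^{S_a}.
\]
Define
\[
G(y)=\sum_{S_1,\dots,S_n\in\N^s}F^\vee(e_{S_1},\dots,e_{S_n})\Big(\prod_{a=1}^ny^{S_a}\Big)\sum_{a=1}^nG_{S_a}(y)\prod_{b<a}W_{S_b}(y).
\]
The inner sums have degree and norm bounded independently of $\theta,S_1,\dots,S_n$. Hence the series converges absolutely, with uniformly bounded partial sums on $\Theta\times\B$, and $G\in\Pol(\Theta)^m$. The telescoping identity
\[
1-\prod_{a=1}^nW_{S_a}=\sum_{a=1}^n(P\cdot G_{S_a})\prod_{b<a}W_{S_b}
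\]
shows that
\[
(F-P\cdot G)(y)=\sum_{S_1,\dots,S_n\in\N^s}F^\vee(e_{S_1},\dots,e_{S_n})\prod_{a=1}^n\big(y^{S_a}W_{S_a}(y)\big).
\]
By \eqref{half}, this has modulus at most $2^{-n}$ on $\Theta\times\B$. Since $\varphi(P)=0$, we conclude that
\[
|\varphi(F)|=|\varphi(F-P\cdot G)|\le2^{-n}.
\]

Now let $Q\in\Pol(\Theta)$ be $n$-homogeneous with $\|Q^\vee\|\le1$. By \eqref{product} we may take $F=Q^s$, and we get $|\varphi(Q)|^{1/n}\le2^{-1/s}$. Since $s$ does not depend on $n$ or $Q$, this gives $\rho(\varphi)\le2^{-1/s}<1$, a contradiction.

For the last assertion, density implies that no character annihilates all the coordinates of $f$.
\end{proof}

\begin{corollary}\label{dimfree}
Given $m$, $\delta>0$ and $0<r<1$, there is a constant $C$ with the following property. For every $N$ and every holomorphic map $f:B_{\ell_1^N}\to\C^m$ with $\delta\le|f|\le1$, there is a holomorphic map $g:rB_{\ell_1^N}\to\C^m$ such that $f\cdot g=1$ and $|g|\le C$.
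\end{corollary}

\begin{proof}
Let $\Theta$ be the set of all such pairs $(N,f)$, and put $F_{(N,f)}(y)=f(ry_1,\dots,ry_N)$. The $n$-th Taylor term of this family is bounded by $r^n$ on $\Theta\times\B$. Hence $F\in A(\Theta)^m$, and Theorem \ref{corona l1} applies.
\end{proof}

\section{The spectrum over $L^1$-spaces}\label{sec spectrum}

\begin{definition}\rm
A Banach space $E$ \textbf{factors approximately through $\ell_1$ with constant $c$} if there are nets of operators $u_\alpha:E\to\ell_1$ and $v_\alpha:\ell_1\to E$ such that $\|u_\alpha\|\le1$, $\|v_\alpha\|\le c$ and $v_\alpha u_\alpha x\to x$ for all $x\in E$.
\end{definition}

\begin{example}\label{examples}\rm
For any measure $\mu$, the space $L^1(\mu)$ has this property with $c=1$. Indeed, given disjoint sets $A_1,\dots,A_T$ of finite positive measure, put
\[
ux=\sum_{t\le T}\Big(\int_{A_t}x\,d\mu\Big)e_t,\qquad vy=\sum_{t\le T}y_t\frac{1_{A_t}}{\mu(A_t)},
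\]
and order these pairs by inclusion of the ranges of $v$. For each integrable simple function $x$, we eventually have $vux=x$.

Every $\mathcal L_1$-space has the property for some $c$, because it is the directed union of uniformly complemented finite dimensional subspaces that are uniformly isomorphic to spaces $\ell_1^T$ \cite{LR69}.
\end{example}

\begin{proposition}\label{transfer}
Suppose that $E$ factors approximately through $\ell_1$ with constant $c$. Let $r\ge0$, and let $\varphi$ be a character of the algebra of polynomials on $E$ such that $\varphi\prec r\overline B_E$. Then there is a net $(x_i)$ in $cr\overline B_E$ such that $P(x_i)\to\varphi(P)$ for every polynomial $P$.
\end{proposition}

\begin{proof}
If $r=0$, then $\varphi$ is the evaluation at $0$. Otherwise, after a dilation, we may assume that $r=1$. If there is no such net, then there are $\delta>0$ and a polynomial $P:E\to\C^m$ with $\varphi(P)=0$ and $|P|\ge\delta$ on $c\overline B_E$.

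Let $\Theta$ be the index set of the nets $(u_\alpha)$ and $(v_\alpha)$. The family $(P\circ v_\alpha)_\alpha$ belongs to $\Pol(\Theta)^m$ and is bounded below by $\delta$ on $\Theta\times\B$. By Theorem \ref{corona l1} and the density of $\Pol(\Theta)$, there is $(G_\alpha)_\alpha\in\Pol(\Theta)^m$ such that
\[
|1-P(v_\alpha y)\cdot G_\alpha(y)|\le1/2\qquad(\alpha\in\Theta,\ y\in\B).
\]
Let $\U$ be an ultrafilter on $\Theta$ that contains the tails, and put $G(x)=\lim_{\alpha,\U}G_\alpha(u_\alpha x)$. This is a pointwise limit of polynomials of bounded degree and norm, so it is a polynomial on $E$. Taking $y=u_\alpha x$ above and passing to the limit, we get $|1-P\cdot G|\le1/2$ on $\overline B_E$. But $\varphi(1-P\cdot G)=1$, which contradicts $\varphi\prec\overline B_E$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $E=L^1(\mu)$, where $\mu$ is an arbitrary measure.
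\begin{itemize}
\item[$(a)$] The corona theorem holds for $A_u(B_E)$.
\item[$(b)$] The corona theorem holds for $H_b(E)$. More precisely, each $\varphi\in M_b(E)$ is a limit of evaluations at points of norm at most $R(\varphi)$.
\item[$(c)$] The corona theorem holds for $H_b(B_E)$. More generally, it holds for $H_b(U)$ whenever
\[
U=\{x\in E:\ \|x\|<r,\ |Q_1(x)|<1,\dots,|Q_k(x)|<1\},
\]
where $0<r\le\infty$, $k\ge0$, and the $Q_j$ are homogeneous polynomials of positive degree.
\end{itemize}
Moreover, the corona theorem holds for $H_b(E)$ for every $\mathcal L_1$-space $E$.
\end{theorem}

\begin{proof}
A character of $A_u(B_E)$ satisfies $\varphi\prec\overline B_E$. Proposition \ref{transfer}, with $c=1$, gives a net in $\overline B_E$ that converges to $\varphi$ on the polynomials, and hence on their uniform closure. Evaluations at points of $\overline B_E$ are limits of evaluations at points of $B_E$. This proves $(a)$.

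Next, let $E$ factor approximately through $\ell_1$ with constant $c$, and let $\varphi\in M_b(E)$. Proposition \ref{transfer} gives a net in $cR(\varphi)\overline B_E$ that converges to $\varphi$ on the polynomials. It converges on all of $H_b(E)$, because Taylor series converge uniformly on bounded sets. By Example \ref{examples}, this proves $(b)$ and the last assertion.

For $(c)$, let $\varphi\prec A$, where $A$ is $U$-bounded. Then $\sigma A\subset U$ for some $\sigma>1$. So there are $r'<r$ and $t<1$ such that $A\subset r'\overline B_E$ and $\sup_A|Q_j|<t$ for all $j$. Put
\[
A'=\{x\in E:\ \|x\|\le r',\ |Q_1(x)|\le t,\dots,|Q_k(x)|\le t\}.
\]
Proposition \ref{transfer} gives a net in $r'\overline B_E$ that converges to $\varphi$ on the polynomials. Since $|\varphi(Q_j)|<t$, the net eventually lies in $A'$. The set $A'$ is balanced and contains $A$. Moreover, $\sigma'A'$ is $U$-bounded for some $\sigma'>1$, because the $Q_j$ are uniformly continuous on bounded sets. Thus the Taylor series of each $f\in H_b(U)$ converges uniformly on $A'$, and the net converges to $\varphi$ on $H_b(U)$.
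\end{proof}

By Remark \ref{bezout}, the Nullstellensatz holds in all these algebras. The theorem also describes their fibers. A net that converges to $\varphi$ converges weak-star to $\varphi|_{E'}\in E''$. Hence the characters of $A_u(B_E)$ lying over a point $z\in\overline B_{E''}$ are exactly the limits of evaluations along nets of $B_E$ that converge weak-star to $z$. In particular, the cluster value theorem holds for $A_u(B_{L^1(\mu)})$ at every point.

The nets can all be taken along the same ultrafilter. Recall that a point $\mathbf x=(x_i)_\U$ of an ultrapower $E_\U$ defines a character $\delta_{\mathbf x}(f)=\lim_{i,\U}f(x_i)$ of $H_b(E)$, with $R(\delta_{\mathbf x})\le\|\mathbf x\|$ (see \cite{LRy92} for extensions to ultrapowers).

\begin{corollary}\label{ultra}
Let $E=L^1(\mu)$. There is an ultrafilter $\U$ such that $\mathbf x\mapsto\delta_{\mathbf x}$ maps $E_\U$ onto $M_b(E)$, and
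\[
R(\varphi)=\min\{\|\mathbf x\|:\ \delta_{\mathbf x}=\varphi\}\qquad\text{for every }\varphi\in M_b(E).
\]
The closed unit ball of $E_\U$ is mapped onto the spectrum of $A_u(B_E)$.
\end{corollary}

\begin{proof}
Consider the directed set of pairs $i=(\Phi,n)$, where $\Phi\subset H_b(E)$ is finite and $n\in\N$. Let $\U$ be an ultrafilter that contains its tails. Given $\varphi$, Theorem \ref{main}$(b)$ provides points $x_i$ with $\|x_i\|\le R(\varphi)$ and $|f(x_i)-\varphi(f)|<1/n$ for all $f\in\Phi$. Then $\mathbf x=(x_i)_\U$ satisfies $\delta_{\mathbf x}=\varphi$ and $\|\mathbf x\|\le R(\varphi)$. The last statement follows because the characters of $A_u(B_E)$ are the continuous extensions of those $\varphi\in M_b(E)$ with $R(\varphi)\le1$.
\end{proof}

Every Banach space $X$ is a quotient of some $\ell_1(\Gamma)$, by an operator $q$ with $q(B_{\ell_1(\Gamma)})=B_X$. So the theorem identifies the closure of the evaluations for an arbitrary space.

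\begin{corollary}
Let $X$ and $q$ be as above. A character $\varphi$ of $A_u(B_X)$ is a limit of evaluations at points of $B_X$ if and only if there is a character $\psi$ of $A_u(B_{\ell_1(\Gamma)})$ such that $\varphi(f)=\psi(f\circ q)$ for all $f$.
\end{corollary}

\begin{proof}
The characters of this form are a continuous image of the spectrum of $A_u(B_{\ell_1(\Gamma)})$, so they form a compact set. This set contains the evaluations at points of $B_X$, and they are dense in it by Theorem \ref{main}$(a)$.
\end{proof}

\begin{remark}\rm
For an arbitrary equivalent norm on $\ell_1$, Proposition \ref{transfer} only shows that each character of the ball algebra is a limit, on the polynomials, of evaluations at points of a fixed multiple of the ball. We do not know whether the ball itself suffices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFKK03}
N. Alon, W. Fernandez de la Vega, R. Kannan and M. Karpinski, \emph{Random sampling and approximation of MAX-CSPs}, J. Comput. System Sci. 67 (2003), 212--243.

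\bibitem{Are58}
R. Arens, \emph{Dense inverse limit rings}, Michigan Math. J. 5 (1958), 169--182.

\bibitem{ACGLM12}
R. M. Aron, D. Carando, T. W. Gamelin, S. Lassalle and M. Maestre, \emph{Cluster values of analytic functions on a Banach space}, Math. Ann. 353 (2012), 293--303.

\bibitem{ACLM16}
R. M. Aron, D. Carando, S. Lassalle and M. Maestre, \emph{Cluster values of holomorphic functions of bounded type}, Trans. Amer. Math. Soc. 368 (2016), 2355--2369.

\bibitem{ACG91}
R. M. Aron, B. J. Cole and T. W. Gamelin, \emph{Spectra of algebras of analytic functions on a Banach space}, J. Reine Angew. Math. 415 (1991), 51--93.

\bibitem{AGGM96}
R. M. Aron, P. Galindo, D. Garc\'ia and M. Maestre, \emph{Regularity and algebras of analytic functions in infinite dimensions}, Trans. Amer. Math. Soc. 348 (1996), 543--559.

\bibitem{CGMS18}
D. Carando, D. Galicer, S. Muro and P. Sevilla-Peris, \emph{Cluster values for algebras of analytic functions}, Adv. Math. 329 (2018), 157--173; arXiv:1705.05697.

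\bibitem{Car62}
L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem{CGZ24}
I. Chernega, P. Galindo and A. Zagorodnyuk, \emph{On the spectrum of the algebra of bounded-type symmetric analytic functions on $\ell_1$}, Math. Nachr. 297 (2024).

\bibitem{DGR22}
V. Dimant, D. Galicer and J. T. Rodr\'iguez, \emph{The polarization constant of finite dimensional complex spaces is one}, Math. Proc. Cambridge Philos. Soc. 172 (2022), 105--123.

\bibitem{Din99}
S. Dineen, \emph{Complex analysis on infinite dimensional spaces}, Springer, London, 1999.

\bibitem{FW95}
S. Floyd and M. Warmuth, \emph{Sample compression, learnability, and the Vapnik--Chervonenkis dimension}, Machine Learning 21 (1995), 269--304.

\bibitem{FK99}
A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.

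\bibitem{JO14}
W. B. Johnson and S. Ortega Castillo, \emph{The cluster value problem for Banach spaces}, Illinois J. Math. 58 (2014), 405--412.

\bibitem{Lem99}
L. Lempert, \emph{The Dolbeault complex in infinite dimensions II}, J. Amer. Math. Soc. 12 (1999), 775--793.

\bibitem{LR69}
J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem{LRy92}
M. Lindstr\"om and R. A. Ryan, \emph{Applications of ultraproducts to infinite dimensional holomorphy}, Math. Scand. 71 (1992), 229--242.

\bibitem{McD89}
C. McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Muj86}
J. Mujica, \emph{Complex analysis in Banach spaces}, North-Holland Math. Studies 120, North-Holland, Amsterdam, 1986.

\bibitem{Mur12}
S. Muro, \emph{On algebras of holomorphic functions of a given type}, J. Math. Anal. Appl. 389 (2012), 792--811; arXiv:1110.1080.

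\bibitem{PWY26}
W. Pan, Z. Wang and J. Yu, \emph{Two-generator corona counterexamples on products of domains with $C^2$ boundary}, preprint, arXiv:2612.51175.

\bibitem{Pis81}
G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Palaiseau, Exp. V.

\bibitem{Rya87}
R. A. Ryan, \emph{Holomorphic mappings on $\ell_1$}, Trans. Amer. Math. Soc. 302 (1987), 797--811.

\end{thebibliography}

\end{document}
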